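# Succinct Baxter permutations from two noncrossing matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Jo, Kim and Sadakane showed that a Baxter permutation $\pi$ of size $n$ can be stored in $3n+o(n)$ bits so that $\pi(i)$ takes $O(\ell)$ time and $\pi^{-1}(v)$ takes $O(\ell^2)$ time, for any $\ell=\omega(\log n)$. We give a short proof, which also lowers the second bound to $O(\ell)$. The map $\pi(i)\mapsto\pi(i+1)$ is the composition of two parenthesis matchings that together occupy $3n$ bits. Both queries iterate this map from or to a stored sample. The same matchings give the Cartesian-tree queries of the original theorem.

## 1. Introduction

A permutation $\pi$ of $[n]$ is *Baxter* if there are no positions $h<i<i+1<k$ with

$$\pi(i)<\pi(k)<\pi(h)<\pi(i+1)\quad\text{or}\quad \pi(i)>\pi(k)>\pi(h)>\pi(i+1). \tag{1}$$

These are the patterns 3‑14‑2 and 2‑41‑3. The class is closed under reversing the word $\pi(1)\cdots\pi(n)$ and under complementing its values, $v\mapsto n+1-v$. It has $\Theta(8^n/n^4)$ members [5], so any representation needs $3n-O(\log n)$ bits.

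The *minimum Cartesian tree* of a word has the smallest entry as its root. Its left and right subtrees are built recursively from the parts before and after that entry. The *maximum Cartesian tree* is defined likewise. We work on a word RAM with $\Theta(\log n)$-bit words.

### Previous results

He [10] encoded Baxter permutations in $3n-3$ bits, without fast queries. Gawrychowski and Nicholson [8] support range minima and maxima in $3n+o(n)$ bits and constant time; see [11] for recent extensions. Those structures do not provide fast access to $\pi(i)$. Kozma and Opler [12] obtain constant-time access and inverse for classical pattern avoidance, which does not cover Baxter permutations.

The best result I know for the present problem, and the only proof, is due to Chakraborty, Jo, Kim and Sadakane [4, Theorems 2–4]. It is the following theorem with time $O(\ell^2)$ for $\pi^{-1}$.

**Theorem.** *Let $\pi$ be a Baxter permutation of $[n]$, and let $1\le\ell\le n$ be an integer. There is a data structure of $3n+O(n\log n/\ell)+o(n)$ bits that answers each of the following in $O(\ell)$ worst-case time:*

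- *(a) $\pi(i)$ and $\pi^{-1}(v)$;*
- *(b) the tree operations of Fact A below, on both Cartesian trees of $\pi$;*
- *(c) range minimum, range maximum, and previous/next smaller/larger value queries.*

*If $\pi$ is alternating, $3n$ can be replaced by $2n$.*

The space is $3n+o(n)$ for every $\ell=\omega(\log n)$. The $o(n)$ term in the theorem pays for parenthesis indexes and tables, and does not depend on $\ell$. Theorem 3 of [4] omits it from the displayed bound, but that structure contains it too, being built on the $(3n+o(n))$-bit representation of their Theorem 2.

### What is new

The contributions are the simpler proof and the improvement from $O(\ell^2)$ to $O(\ell)$.

The proof in [4] first justifies a two-stack traversal of the minimum Cartesian tree by a case analysis. It simulates the stacks with a variable-length code over three types of parentheses. To find $\pi(i)$, it reconstructs blocks of a padded tree and selects a node by inorder. The inverse needs a second procedure, based on pioneer parentheses, and the maximum tree needs a further pattern argument.

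We instead compute $\pi(i+1)$ directly from $\pi(i)$, by identity (2) below. Part (a) then uses no trees, and one walk serves both queries. For parts (b) and (c), a single formula and its mirror images give the edges of both trees.

Several ingredients are old. The "pivots" below form the even part of the complete Baxter permutation [1, 3, 5]. The correspondence between Baxter permutations and monotone meanders, which are certain pairs of noncrossing matchings, is also known; see [2, 7]. We prove what we need of it directly from (1). Our three bits per value carry essentially the same information as those of [4], but we decode them differently. Sampling along a successor function is familiar from compressed suffix arrays [9].

### Tools

We use two standard results, neither of which concerns permutations.

**Fact A (parenthesis index [13, 14]).** *Every balanced parenthesis string $B$ of length $O(n)$ has an $o(n)$-bit index that finds the parenthesis matching a given one, using $O(1)$ time and $O(1)$ reads of $O(\log n)$ consecutive symbols of $B$.*

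*If $B$ is the depth-first parenthesis string of an ordered tree, with nodes identified by their opening parentheses, the same holds for all static operations in [14, Table I]. These include parent, child, depth, subtree size, level ancestor, lowest common ancestor, and rank and select in preorder, postorder and leaf order.*

This is the version of these structures that keeps $B$ separate from the index, so $B$ need only be readable. It is also used in [4].

**Fact B (static dictionary [6]).** *A set of $m$ keys of $O(\log n)$ bits, each with $O(\log n)$ bits of data, can be stored in $O(m\log n)$ bits with $O(1)$ worst-case lookup time.*

## 2. Two noncrossing matchings

For $1\le i<n$, *step $i$* is the move from $\pi(i)$ to $\pi(i+1)$. A value is *left* of step $i$ if its position is at most $i$, and *right* of it otherwise.

A *gap* is one of the $n-1$ numbers $\frac32,\frac52,\dots,n-\frac12$. The *neighbours* of a gap $g$ are the values $g\pm\frac12$. We say that step $i$

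- *spans* $g$ if $g$ lies between $\pi(i)$ and $\pi(i+1)$;
- *separates* $g$ if one neighbour of $g$ is left of the step and the other is right of it.

A *pivot* of a step is a gap that it both spans and separates.

**Lemma 1.** *Every step $i$ has exactly one pivot $p_i$, and every gap is the pivot of exactly one step. The values in the closed interval between $\pi(i)$ and $p_i$ are left of step $i$. Those in the closed interval between $p_i$ and $\pi(i+1)$ are right of it.*

*Proof.* Count by ones, up or down, from $\pi(i)$ to $\pi(i+1)$. The first value is left of the step and the last is right of it. Meeting a right value $\pi(k)$ before a left value $\pi(h)$ is exactly what (1) forbids. So the count changes sides exactly once. This gives the unique pivot and the two claims about intervals.

Now take any gap $g$, and read the word $\pi$ from one neighbour of $g$ to the other. One end is below $g$ and the other is above it, so some step on the way spans $g$. That step also separates $g$. Thus $i\mapsto p_i$ maps the $n-1$ steps onto the $n-1$ gaps, and is therefore a bijection. ∎

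Put $p_0=p_n=n+\frac12$. For $1\le i\le n$, call $\{\pi(i),p_i\}$ an *upper arc* and $\{p_{i-1},\pi(i)\}$ a *lower arc*. By Lemma 1, each of the two families is a perfect matching of the $2n$ points $1,\frac32,2,\dots,n,n+\frac12$.

Write $u(x)$ and $d(x)$ for the partners of a point $x$ in the upper and lower matchings. By construction,

$$\boxed{\ \pi(i+1)=d\bigl(u(\pi(i))\bigr)\ }\qquad(1\le i<n). \tag{2}$$

Two arcs of a matching *cross* if exactly one end of one lies between the ends of the other.

**Lemma 2.** *No two upper arcs cross, and no two lower arcs cross.*

*Proof.* Let $1\le i<j\le n$, and let $I\subseteq[1,n]$ be the closed interval between $\pi(i)$ and $p_i$. We show that $I$ contains neither end of the arc $\{\pi(j),p_j\}$.

By Lemma 1, every value in $I$ has position at most $i$. Hence $\pi(j)\notin I$. Suppose $p_j\in I$. Then $j<n$, and since $p_j\ne p_i$, both neighbours of $p_j$ lie in $I$. Both are therefore left of step $j$, although step $j$ separates $p_j$. This is a contradiction.

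Reversing $\pi$ preserves the pivot of each step and exchanges upper and lower arcs. This gives the second claim. ∎

## 3. Access and inverse

**The encoding.** Write "(" at the smaller end of each arc and ")" at the larger end. By Lemma 2, the upper and lower arcs give balanced strings $U$ and $D$ of length $2n$, whose matching functions are $u$ and $d$.

For example, $\pi=2\,5\,3\,1\,4$ has pivots $2.5,\ 4.5,\ 1.5,\ 3.5$, in this order, and its strings are:

| point | 1 | 1.5 | 2 | 2.5 | 3 | 3.5 | 4 | 4.5 | 5 | 5.5 |
|---|---|---|---|---|---|---|---|---|---|---|
| $U$ | ( | ( | ( | ) | ) | ) | ( | ( | ) | ) |
| $D$ | ( | ) | ( | ( | ( | ( | ) | ) | ) | ) |

A gap $p_i$ lies between its two partners $\pi(i)$ and $\pi(i+1)$. So $U$ and $D$ have opposite symbols at every gap. Both strings end with ")". It therefore suffices to store

$$\text{all of }U\ (2n\text{ bits})\qquad\text{and}\qquad D\text{ at the integer points }(n\text{ bits}).$$

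Any $O(\log n)$ consecutive symbols of $D$ can be recovered in constant time by complementing and interleaving stored bits. A table of $O(n^{3/4}\log n)$ bits does this for $\frac14\log n$ values at a time. We add the indexes of Fact A for $U$ and $D$. Then **$u$ and $d$ can be evaluated in $O(1)$ time from $3n+o(n)$ bits.**

If $\pi$ is alternating and $1<i<n$, then $\pi(i-1)$ and $\pi(i+1)$ are both above or both below $\pi(i)$. Hence so are $p_{i-1}$ and $p_i$. Thus $U$ and $D$ agree at all integer points except possibly $\pi(1)$ and $\pi(n)$. Storing only $U$ and these two exceptions reduces the space to $2n+o(n)$ bits.

**Lemma 3 (sampling).** *Let $x_1,\dots,x_m$ be distinct items of $O(\log n)$ bits, where $m=O(n)$. Suppose $x_{k+1}$ can be computed from $x_k$ in $O(1)$ time. With $O(n\log n/\ell)$ further bits, we can*

- *list $x_k,\dots,x_{k+t-1}$, given $k$ and $t$, in $O(\ell+t)$ time;*
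- *find $k$, given $x_k$, in $O(\ell)$ time.*

*Proof.* Store the samples $x_1,x_{1+\ell},x_{1+2\ell},\dots$ and $x_m$ in an array. Store them also in a dictionary that returns their indices (Fact B).

To list items from $x_k$, walk forward from the last sample whose index is at most $k$. To find the index of a given item, walk forward from it until the dictionary recognises a sample, and subtract the number of moves from that sample's index. Fewer than $\ell$ moves are needed. ∎

**Proof of part (a).** By (2), Lemma 3 applies to the sequence $\pi(1),\dots,\pi(n)$. ∎

## 4. Cartesian trees

We name each node of a Cartesian tree by its value.

**Lemma 4.** *In the minimum Cartesian tree:*

- *the right child of $v$ is $u(v)+\frac12$ if $v<u(v)<n$, and is absent otherwise;*
- *the left child of $v$ is $d(v)+\frac12$ if $v<d(v)<n$, and is absent otherwise;*
- *the parent of $w>1$ is $\min\{u(w-\frac12),\,d(w-\frac12)\}$.*

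*Proof.* Let $v=\pi(i)$, so that $u(v)=p_i$. The right subtree of $v$ consists of the maximal run $R$ of entries larger than $v$ that immediately follows $v$. Its root is $\min R$. The run is nonempty exactly when $i<n$ and $\pi(i+1)>v$, that is, when $v<p_i<n$.

In that case put $w=p_i+\frac12$. By Lemma 1, the values $v,\dots,w-1$ are left of step $i$, and $w$ has some position $k>i$. So all entries of $R$ are at least $w$, and it remains to show that $w\in R$.

Each step $j$ with $i<j<k$ separates $p_i$. It cannot also span $p_i$, which is the pivot of step $i$ only. Since $\pi(i+1)>p_i$, all of $\pi(i+1),\dots,\pi(k)$ therefore exceed $p_i$, and hence exceed $v$. So $w\in R$.

The second claim follows by reversal. For the third, the gap $w-\frac12$ lies between its two partners. By the first two claims, the smaller partner has $w$ as a child. ∎

Complementing the values reflects the pivots $p_1,\dots,p_{n-1}$ and exchanges the two Cartesian trees. So in the maximum tree, the right child of $v$ is $u(v)-\frac12$ if $u(v)<v$, and the left child is $d(v)-\frac12$ if $d(v)<v$. Each is absent otherwise. The parent of $w<n$ is $\max\{u(w+\frac12),d(w+\frac12)\}$. In both trees, then, parents and children take $O(1)$ time.

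**Proof of part (b).** A depth-first traversal of either tree is a sequence of $2n$ distinct events "enter $v$" and "leave $v$". Each event except the last determines the next in $O(1)$ time:

- after entering $v$, enter its first child, or leave $v$ if it has no child;
- after leaving $v$, enter its next sibling, or leave its parent if it has no next sibling.

Apply Lemma 3 to this sequence. The event types spell the tree's parenthesis string $B$. So we can convert between a value and the index of its opening parenthesis, in either direction, in $O(\ell)$ time.

We can also read $O(\log n)$ consecutive symbols of $B$ in $O(\ell+\log n)$ time, which is $O(\ell)$ if $\ell\ge\log n$. If $\ell<\log n$, we store $B$ explicitly, since then $2n=O(n\log n/\ell)$. In both cases, Fact A gives every tree operation in $O(\ell)$ time with $o(n)$ more bits. Inorder rank and select in the binary tree are just $\pi^{-1}$ and $\pi$. ∎

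**Proof of part (c).** In the minimum tree, let $a$ and $b$ be the sizes of the left and right subtrees of $\pi(i)$. These subtrees are the maximal runs of larger entries immediately before and after position $i$. So the previous and next smaller values are at positions $i-a-1$ and $i+b+1$, where $0$ and $n+1$ mean that none exists. The minimum of $\pi(i),\dots,\pi(j)$ is at position

$$\pi^{-1}\bigl(\operatorname{lca}(\pi(i),\pi(j))\bigr).$$

The maximum tree answers the other three queries in the same way. Each query uses $O(1)$ operations from (a) and (b). ∎

The whole structure consists of the $3n$ stored bits ($2n+O(\log n)$ in the alternating case), three sets of samples of $O(n\log n/\ell)$ bits each, and $o(n)$ bits of indexes and tables. This proves the theorem.
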